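\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\tB}{\widetilde B}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\oql}{\overline{\mathbb Q}_\ell}
\newcommand{\pcs}{{}^{\mathfrak p}\!H}

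\begin{document}
\title{Very good splittings by scaling the $p$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Cataldo, Groechenig and Zhang proved that the moduli space of semistable connections on a curve in characteristic $p$ is the twist of a moduli space of semistable Higgs bundles by the torsor of very good splittings. We give a short proof, for all ranks, degrees and primes, which needs neither Azumaya algebras nor Tsen's theorem. We multiply the prescribed $p$-curvature by a scalar. The scalars for which a very good splitting exists form an open subgroup of the affine line, so all scalars occur. The same family yields a canonical isomorphism between the direct image complexes of the Hitchin and de Rham-Hitchin morphisms, without the Decomposition Theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

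Over the complex numbers, the Non-Abelian Hodge Theorem of Hitchin, Donaldson, Corlette and Simpson matches flat connections with semistable Higgs bundles by transcendental means. For curves in positive characteristic there is an algebraic counterpart, developed in \cite{OV}, \cite{BB}, \cite{Gr}, \cite{CZ}, in which the two sides differ by a twist.

Let $C$ be a smooth connected projective curve of genus $g>1$ over an algebraically closed field $k$ of characteristic $p>0$, and let $C'$ be its Frobenius twist. Fix $r\ge1$ and $d\in\mathbb Z$. The stack $\CM_\Dol$ of rank $r$ Higgs bundles on $C'$ and the stack $\CM_\dR$ of rank $r$ connections on $C$ both map to the Hitchin base $A$ of $C'$. The second is the twist of the first by a torsor $\CS$ under the Picard stack $\CP$ of the spectral curves. The objects of $\CS$ are the splittings, on spectral curves, of the Azumaya algebra of differential operators.

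This twist does not respect semistability. De Cataldo, Groechenig and Zhang \cite{dCGZ} repaired this by passing to the open substack $\CS^o\subset\CS$ of very good splittings. Their main theorem says that $\CS^o$ is a torsor under the stack $\CP^o$ of line bundles of multidegree zero, that these stacks have quasi-projective tame moduli spaces $S^o$ and $P^o$, and that there are isomorphisms over $A$ of moduli stacks and of moduli spaces
\begin{equation}\label{main}
\CS^o\times^{\CP^o}\CM^{ss}_\Dol(d)\cong\CM^{ss}_\dR(pd),
\qquad
S^o\times^{P^o}M^{ss}_\Dol(d)\cong M^{ss}_\dR(pd).
\end{equation}
Here the degree is shown in parentheses, and the stable loci correspond as well. In this paper we give a simpler proof of all these statements, in Theorems \ref{torsor}, \ref{stacks}, \ref{variety} and \ref{schemes}.

The main difficulty is to find a very good splitting on every spectral curve, including the reducible and non-reduced ones. The earlier proofs do this in two stages. The first is the theorem that some splitting exists, which Groechenig \cite[\S3.4]{Gr} deduced from Tsen's theorem. The second produces a splitting of the correct multidegree. For this, \cite[\S3.3]{dCGZ} treats the nilpotent spectral curve and then follows the possible multidegrees along $\BG_m$-orbits in $A$. Herrero and Zhang \cite{HZ1}, who work with reductive groups, study torsion in the component groups of $\CP$. The shortest argument known to us is that of Shen \cite[Proposition 3.3]{Sh}, written for logarithmic connections and credited in part to Zhang. When there are no poles, it shows that the degrees of a given splitting on the Frobenius pullbacks of the components are divisible by $p$, and cancels them with a line bundle.

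We need neither stage. We consider line bundles with connection whose $p$-curvature is $t$ times the tautological form, so that splittings are the case $t=1$. A short computation in a coordinate shows that these objects deform without obstruction (Proposition \ref{smooth}). Some such smoothness statement is part of every earlier proof too, since it is what makes the torsor locally trivial. Now fix a spectral curve. The set of $t\in k$ for which there is an object of multidegree zero is open by smoothness. It contains $0$ because of the trivial bundle, and it is closed under addition because of the tensor product. Hence it contains $1$.

The parameter $t$ also simplifies the cohomological application. It joins $S^o$ to the trivial torsor along an affine line, and in Theorem \ref{direct} homotopy invariance gives canonical isomorphisms
\begin{equation}\label{applic}
Rh_{\Dol,*}\oql\cong Rh_{\dR,*}\oql,\qquad Rh_{\Dol,*}\IC\cong Rh_{\dR,*}\IC .
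\end{equation}
These imply \cite[Theorems 5.1 and 5.2]{dCGZ}, where the perverse cohomology sheaves are identified and the second isomorphism is then built from the Decomposition Theorem and a choice of ample classes. They also give an isomorphism of cohomology rings. Such an isomorphism was found by another method in \cite[Theorem 3.5]{HZ2}, for reductive groups and under a lower bound on $p$.

Several of our ingredients are known, and we reprove them to keep the argument complete. The description of splittings as line bundles with connection, and the use of Cartier descent in Lemma \ref{equiv}, are the $GL_r$ case of the method of Chen and Zhu \cite{CZ}; see also \cite{dCZ}, \cite{Sh}. The smoothness and additivity of the $p$-curvature map appear in \cite[Lemma 3.7]{CZ} and its proof. For line bundles on a smooth variety, this homomorphism is studied in \cite[\S4]{OV}, and Hao \cite{Hao} uses its smoothness to obtain splittings for abelian varieties. Scaling the $p$-curvature is familiar from the conjugate filtration; see for example \cite{LL}. The degree count in Theorem \ref{stacks} is the one in \cite{dCGZ}. What we add is the use of the family over the $t$-line, which reduces both the existence of very good splittings and (\ref{applic}) to formal arguments.

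Apart from general facts about stacks and curves, the proof of (\ref{main}) quotes only the classical properties of $p$-curvature listed in \S\ref{review} and the existence of the two moduli spaces.

\section{The stack of $t$-splittings}

\subsection{Review of $p$-curvature and spectral curves}\label{review}\;

Let $A=\bigoplus_{i=1}^rH^0(C',\omega_{C'}^{\otimes i})$, viewed as an affine space. For a $k$-scheme $T$, we write $F:C_T\to C'_T$ for the relative Frobenius, which is finite and faithfully flat of degree $p$. Connections on $C_T$ are relative to $T$, and are automatically flat. The stacks $\CM_\Dol$ and $\CM_\dR$ are algebraic and locally of finite type over $k$.

A \emph{coordinate} on an affine open $V\subset C$ is a function $x$ such that $dx$ vanishes nowhere. Then $1,x,\dots,x^{p-1}$ is a basis of $\CO(V)$ over $\CO(V')$, and $\partial=d/dx$ satisfies $\partial^p=0$. The corresponding coordinate on $V'$ trivializes $\omega_{C'}$. In this trivialization, the $p$-curvature $\psi:G\to G\otimes F^*\omega_{C'}$ of a connection $(G,\nabla)$ is the $\CO$-linear operator $\nabla_\partial^p$. We use three classical facts.

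\begin{enumerate}
\item (Cartier descent, \cite[Theorem 5.1]{Ka}.) The functor $M\mapsto(F^*M,\nabla^{\rm can})$ is an equivalence from quasi-coherent sheaves on $C'_T$ to quasi-coherent sheaves on $C_T$ with a connection of $p$-curvature zero.
\item (\cite[Proposition 3.2]{LP}.) If $G$ is a vector bundle of rank $r$, the characteristic polynomial of $\psi$ is $F^*a$ for a unique $a\in A(T)$. This defines the de Rham-Hitchin morphism $h_\dR:\CM_\dR\to A$.
\item (Jacobson's formula.) If $\partial$ is a derivation of a commutative $\BF_p$-algebra and $f$ is an element of it, then $(\partial+f)^p=\partial^p+f^p+\partial^{p-1}(f)$ as operators.
\end{enumerate}

Let $a\in A(T)$, and let $\pi:Y\to C'_T$ be its spectral curve, with tautological section $\lambda$ of $\pi^*\omega_{C'}$. Put $Y^p=Y\times_{C'}C$, with projection $W:Y^p\to Y$, and
\[
B=\pi_*\CO_Y=\bigoplus_{i=0}^{r-1}\omega_{C'_T/T}^{-i},\qquad \tB=F^*B .
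\]
In a coordinate, $B$ is $\CO[\lambda]$ modulo the monic polynomial given by $a$. We identify quasi-coherent sheaves on $Y$ and $Y^p$ with $B$-modules and $\tB$-modules. The rank and degree of such a module are those of the underlying sheaf on $C'$ or $C$.

By the Cayley--Hamilton theorem, a Higgs bundle $M$ with characteristic polynomial $h_\Dol(M)=a$ is a $B$-module on which $\lambda$ acts as the Higgs field. We call the field \emph{regular} if the fibers of $M$ at all points of $Y$ have dimension at most one. This is an open condition on $T$, because $Y\to T$ is proper. If it holds, Nakayama's lemma gives surjections $B\to M$ locally on $C'_T$. They are isomorphisms, as both sides have rank $r$, so $M$ is an invertible $B$-module. Conversely, since $\pi$ is finite, an invertible $B$-module is isomorphic to $B$ locally on $C'_T$, so it is a regular Higgs bundle over $a$.

Thus the Picard stack $\CP\to A$ of the spectral curves is an open substack of $\CM_\Dol$. It acts on $\CM_\Dol$ by tensor product over $B$. The discussion of regularity applies equally to $F^*\omega_{C'}$-valued fields on $C_T$, with $\tB$ in place of $B$.

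\subsection{Splittings with scaled $p$-curvature}\;

\begin{defn}
Let $(a,t)\in(A\times\BA^1)(T)$. We denote by $\Conn_t(a)$ the category of quasi-coherent $\tB$-modules $G$ with a connection $\nabla$ such that
\[
\nabla(bs)=\nabla^{\rm can}(b)\,s+b\,\nabla(s)\quad(b\in\tB,\ s\in G),
\qquad \psi=t\lambda .
\]
A \emph{$t$-splitting} is an object of $\Conn_t(a)$ that is invertible as a $\tB$-module. We write $\CH\to A\times\BA^1$ for the stack of $t$-splittings, and $\CS\to A$ for its fiber at $t=1$.
\end{defn}

To give an object of $\CH$ is to give $(a,t)$, a rank $r$ connection $G$, and a field $\varphi:G\to G\otimes F^*\omega_{C'}$, namely the action of $\lambda$. The field must be horizontal, have characteristic polynomial $F^*a$, satisfy $\psi=t\varphi$, and be regular. The first three conditions are closed and the last is open. Hence $\CH$ is algebraic and locally of finite type over $k$. For $t=1$ we have $\varphi=\psi$, so $\CS$ is the open substack of $\CM_\dR$ where $\psi$ is regular.

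The tensor product over $\tB$, with the product connection, is a functor
\begin{equation}\label{add}
\Conn_t(a)\times\Conn_u(a)\longrightarrow\Conn_{t+u}(a),
\end{equation}
because $(\nabla_\partial\otimes1+1\otimes\nabla_\partial)^p=\nabla_\partial^p\otimes1+1\otimes\nabla_\partial^p$. By the same formula, the dual $L^{-1}$ of a $t$-splitting $L$ is a $(-t)$-splitting. Cartier descent, applied to a module and its multiplication map, shows that $F^*$ identifies quasi-coherent $B$-modules with $\Conn_0(a)$. In particular, the fiber of $\CH$ at $t=0$ is $\CP$, and $\CP$ acts on $\CH$ by (\ref{add}).

\begin{lem}\label{equiv}
Let $L$ be a $t$-splitting over $a\in A(T)$. The functor
\[
\Phi_L(M)=L\otimes_{\tB}F^*M
\]
is an equivalence from quasi-coherent $B$-modules to $\Conn_t(a)$, compatible with base change in $T$. It matches invertible $B$-modules with $t$-splittings. If $t=1$, it matches rank $r$ Higgs bundles over $a$ with rank $r$ connections over $a$.
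\end{lem}

\begin{proof}
The functor is the Cartier equivalence followed by $L\otimes_{\tB}-$, and the latter has inverse $L^{-1}\otimes_{\tB}-$.

Locally on $C_T$, the $\tB$-modules $\Phi_L(M)$ and $F^*M$ are isomorphic. Since $F$ is faithfully flat, $M$ is invertible if and only if $\Phi_L(M)$ is. For the same reason, $M$ is a rank $r$ bundle on which $\lambda$ has characteristic polynomial $a$ if and only if $\Phi_L(M)$ is a rank $r$ bundle on which $\lambda$ has characteristic polynomial $F^*a$.

For $t=1$, the objects of the latter kind are exactly the connections over $a$. Indeed, the Cayley--Hamilton theorem makes such a connection a $\tB$-module with $\lambda$ acting as $\psi$. The Leibniz rule holds because $\nabla_\partial^p$ commutes with $\nabla_\partial$. Horizontal maps commute with $\psi$, so they are $\tB$-linear.
\end{proof}

\begin{rmk}\label{azumaya}
Our $\CS$ is the stack of splittings of \cite{dCGZ}. We need this only to compare statements. Let $\CD$ be the Azumaya algebra on $T^*C'$ defined by the crystalline differential operators of $C$ \cite[Theorem 2.2.3]{BMR}. The fiber coordinate of $T^*C'$ acts as $\partial^p$, so $\CD|_Y$-modules are the sheaves $E=W_*L$ with $L\in\Conn_1(a)$. Such a module is a splitting when it is locally free of rank $p$ on $Y$, and this is the case if $L$ is invertible.

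Conversely, let $E$ be locally free of rank $p$ (cf.\ \cite[Proposition 2.3]{OV}). Its fiber at a geometric point of $Y$ with field $\kappa$ is a $p$-dimensional $\kappa[z]/(z^p)$-module, with an operator $\nabla_\partial$ such that $[\nabla_\partial,z]=1$. If $z^m$ acts as zero and $0<m<p$, then so does $[\nabla_\partial,z^m]=mz^{m-1}$. Hence $z^{p-1}$ does not act as zero, and the fiber is cyclic. By Nakayama's lemma and a comparison of ranks, $L$ is invertible.
\end{rmk}

\subsection{Smoothness}\;

\begin{prop}\label{smooth}
The morphism $\CH\to A\times\BA^1$ is smooth.
\end{prop}

\begin{proof}
We use the infinitesimal criterion. Let $R$ be an Artin local $k$-algebra with residue field $k$, let $I\subset R$ be an ideal with $I^2=0$, and let $(a,t)\in(A\times\BA^1)(R)$. We must lift to $R$ a given $t$-splitting $\bar L$ over $R/I$.

Call an affine open $V\subset C$ \emph{small} if it has a coordinate and $\bar L$ is free over it. Every finite set of closed points has a small neighborhood: some rational function is a uniformizer at each of the points, and invertible modules over semilocal rings are free. So $C=V_1\cup V_2$ with $V_1$ and $V_2$ small, and $V_1\cap V_2$ is small too.

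\textbf{Claim:} over a small $V$, lifts of $\bar L$ exist, and any two are related by an isomorphism that reduces to the identity of $\bar L$.

The Claim proves the proposition: choose lifts over $V_1$ and $V_2$, and glue them over $V_1\cap V_2$.

To prove it, write $B$ and $\tB$ for the rings of sections over $V$. The derivation $\partial$ of $\tB$ is $B$-linear, and
\begin{equation}\label{basis}
I\tB=\bigoplus_{i=0}^{p-1}IB\cdot x^i .
\end{equation}
Fix a basis of $\bar L$, in which $\nabla_\partial=\partial+\bar f$. Any lift of $\bar L$ has a basis lifting this one. By Jacobson's formula, a lift with such a basis is the same as an element $f\in\tB$ that lifts $\bar f$ and solves
\[
\Psi(f):=f^p+\partial^{p-1}(f)=t\lambda .
\]
The map $\Psi$ is additive, its values are killed by $\partial$, and it agrees with $\partial^{p-1}$ on $I\tB$.

Let $f$ be any lift of $\bar f$. The error $e=\Psi(f)-t\lambda$ lies in $I\tB$ and is killed by $\partial$. Hence $\Psi(ex^{p-1})=(p-1)!\,e=-e$, and $f+ex^{p-1}$ is a solution.

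If $f_1$ and $f_2$ are two solutions, then $f_2-f_1\in I\tB$ is killed by $\partial^{p-1}$. So it has no $x^{p-1}$ term in (\ref{basis}), and it equals $\partial v$ for some $v\in I\tB$. Multiplying the basis by $1+v$ changes $f_1$ into $f_1+\partial v=f_2$.
\end{proof}

\section{The stack of very good $t$-splittings}

\subsection{Multidegrees}\;

Let $Z$ be a projective curve over an algebraically closed field, possibly non-reduced, with integral components $Z_i$. A line bundle on $Z$ has \emph{multidegree zero} if it has degree zero on every $Z_i$. The following facts are standard. The proof of (2) is a variant of the ampleness argument in \cite[Lemma 3.13]{dCGZ}.

\begin{lem}\label{multi}\leavevmode
\begin{enumerate}
\item If $L$ has multidegree zero, then $\chi(L\otimes\CF)=\chi(\CF)$ for every coherent sheaf $\CF$ on $Z$.
\item For a line bundle $L$ on a flat projective family of curves, having multidegree zero on the geometric fiber is an open condition on the base.
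\end{enumerate}
\end{lem}

\begin{proof}
(1) The difference $\chi(L\otimes\CF)-\chi(\CF)$ is additive in exact sequences. It vanishes on sheaves with finite support and on the $\CO_{Z_i}$, and these generate the Grothendieck group of coherent sheaves.

(2) Locally on the base, choose a relatively ample line bundle $N$ of constant total degree $n$ on the fibers. On each component of a geometric fiber we have $0<\deg N|_{Z_i}\le n$. So $L$ has multidegree zero on a fiber if and only if $N\otimes L^{n}$ and $N\otimes L^{-n}$ are both ample on it. Ampleness is an open condition \cite[9.6.4]{EGA}.
\end{proof}

\subsection{The torsor of very good $t$-splittings}\;

\begin{defn}
A $t$-splitting is \emph{very good} if, as a line bundle on $Y^p$, it has multidegree zero on every geometric fiber of $Y^p\to T$. We write $\CH^o\subset\CH$ and $\CS^o\subset\CS$ for the substacks of very good objects.
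\end{defn}

These substacks are open by Lemma \ref{multi}(2). Since $W$ is finite and surjective, a line bundle on $Y$ has multidegree zero if and only if its pullback to $Y^p$ does. So the fiber of $\CH^o$ at $t=0$ is the open substack $\CP^o\subset\CP$ of line bundles of multidegree zero.

\begin{rmk}
This agrees with \cite[Definition 3.5]{dCGZ}, as observed in Lemma 3.7 there. The condition imposed there on $E=W_*L$ is that $\chi(E|_\Gamma)-p\chi(\CO_\Gamma)=(1-p)(1-g)s$ for each integral component $\Gamma$ of a geometric fiber of $Y$, where $s$ is the degree of $\Gamma$ over $C'$. The curve $\Gamma^p=W^{-1}(\Gamma)$ is irreducible, and Riemann--Roch gives
\[
\chi(\CO_{\Gamma^p})=\chi(F^*\pi_*\CO_\Gamma)=p\chi(\CO_\Gamma)+(1-p)(1-g)s .
\]
So the condition reads $\chi(L|_{\Gamma^p})=\chi(\CO_{\Gamma^p})$, which says that $L$ has degree zero on $(\Gamma^p)_{\rm red}$.
\end{rmk}

\begin{thm}\label{torsor}
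The morphism $\CH^o\to A\times\BA^1$ is smooth and surjective, and it is an \'etale locally trivial torsor under $\CP^o$. In particular, the same holds for $\CS^o\to A$.
\end{thm}

\begin{proof}
The morphism is smooth by Proposition \ref{smooth}, so its image $\Omega$ is open. Fix $a\in A(k)$, and put $\Omega_a=\{t\in k:(a,t)\in\Omega\}$. A nonempty stack locally of finite type over $k$ has a $k$-point, so $\Omega_a$ is the set of $t$ for which a very good $t$-splitting over $a$ exists.

The object $(\tB,\nabla^{\rm can})$ shows that $0\in\Omega_a$. Being open and nonempty, $\Omega_a$ has finite complement in $k$. It is closed under addition by (\ref{add}). Since $k$ is infinite, for every $t\in k$ there is a $u$ such that $u$ and $t-u$ both lie in $\Omega_a$. Hence $\Omega_a=k$. The open set $\Omega$ thus contains every closed point, so it is all of $A\times\BA^1$.

A smooth surjection has sections \'etale locally. For such a section $L$, Lemma \ref{equiv} shows that $N\mapsto L\otimes_{\tB} F^*N$ identifies $\CP$ with $\CH$. As $L$ has multidegree zero, it identifies $\CP^o$ with $\CH^o$.
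\end{proof}

\section{Semistability}

\subsection{The isomorphism of semistable stacks}\;

A Higgs bundle, or a connection, is semistable (resp.\ stable) if every invariant subsheaf of smaller positive rank has slope at most (resp.\ less than) that of the whole bundle. In families, the condition is imposed on geometric fibers. The contracted product $\CS^o\times^{\CP^o}\CM$ is the quotient of $\CS^o\times_A\CM$ by the antidiagonal action of $\CP^o$, in the sense of \cite[Lemme 4.7]{Ngo}. A local section of $\CS^o$ identifies it with $\CM$.

\begin{thm}\label{stacks}
The action of $\CP^o$ preserves $\CM^{ss}_\Dol(d)$. The functor $(L,M)\mapsto\Phi_L(M)$ induces isomorphisms of stacks over $\CS^o$ and over $A$, respectively:
\[
\CS^o\times_A\CM^{ss}_\Dol(d)\cong\CS^o\times_A\CM^{ss}_\dR(pd),
\qquad
\CS^o\times^{\CP^o}\CM^{ss}_\Dol(d)\cong\CM^{ss}_\dR(pd).
\]
The same holds for the stable loci.
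\end{thm}

\begin{proof}
By Lemma \ref{equiv}, $(L,M)\mapsto(L,\Phi_L(M))$ is an isomorphism from $\CS^o\times_A\CM_\Dol$ to $\CS^o\times_A\CM_\dR$. To compare the open substacks in the statement, we work at a geometric point $(L,M)$.

The Higgs subsheaves of $M$ are its $B$-submodules. The $\nabla$-invariant subsheaves of $\Phi_L(M)$ are invariant under $\psi$, so they are its subobjects in $\Conn_1(a)$. Hence $M_1\mapsto\Phi_L(M_1)$ is a bijection between the two kinds of subsheaves, and it preserves ranks. Lemma \ref{multi}(1), applied on $Y^p$, gives $\chi(\Phi_L(M_1))=\chi(F^*M_1)$. By Riemann--Roch on $C$,
\[
\deg\Phi_L(M_1)=\deg F^*M_1=p\deg M_1 .
\]
So $\Phi_L$ multiplies all slopes by $p$, which gives the first isomorphism. In the same way, for $N$ in $\CP^o$, the equivalence $N\otimes_B-$ preserves ranks and degrees by Lemma \ref{multi}(1) on $Y$. So $\CP^o$ preserves the degree and the semistable and stable loci.

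The associativity of the tensor product gives natural isomorphisms
\begin{equation}\label{balanced}
\Phi_{L\otimes F^*N}(M)\cong\Phi_L(N\otimes_BM),
\end{equation}
compatible with products in $N$. Therefore $\Phi$ descends to a morphism from $\CS^o\times^{\CP^o}\CM^{ss}_\Dol(d)$ to $\CM^{ss}_\dR(pd)$. By Theorem \ref{torsor}, $\CS^o$ has a section $L$ over an \'etale cover of $A$. Over this cover the morphism is $\Phi_L$, so it is an isomorphism.
\end{proof}

\subsection{The variety of very good splittings and the moduli spaces}\;

We use the existence of the moduli spaces in the following form. It is Simpson's construction \cite[Theorem 4.7]{Si}, carried out in any characteristic by Langer \cite[Theorem 1.1]{La}. The last clause expresses the fact that the GIT quotient is a principal $PGL$-bundle over the stable locus; cf.\ \cite[Corollary 4.3.5]{HL}.

\begin{thm}[Simpson, Langer]\label{git}
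Let $\CM^{ss}$ be $\CM^{ss}_\Dol(d)$ or $\CM^{ss}_\dR(pd)$. There is a morphism $\CM^{ss}\to M^{ss}$ to a quasi-projective scheme which is initial among morphisms to schemes, and which remains so after any flat base change on $M^{ss}$. The stable locus $\CM^s$ is the preimage of an open subscheme $M^s$, and $\CM^s\to M^s$ is a $\BG_m$-gerbe.
\end{thm}

In particular, $h_\Dol$ and $h_\dR$ factor through the moduli spaces. Put $d^o=r(r-1)(1-g)$.

\begin{thm}\label{variety}
The stacks $\CP^o$ and $\CS^o$ are open substacks of $\CM^s_\Dol(d^o)$ and $\CM^s_\dR(pd^o)$. They are the preimages of open subschemes
\[
P^o\subset M^s_\Dol(d^o),\qquad S^o\subset M^s_\dR(pd^o),
\]
and they are $\BG_m$-gerbes over these. The schemes $P^o$ and $S^o$ are quasi-projective, good and tame moduli spaces. Moreover, $P^o$ is a smooth group scheme over $A$ with geometrically connected fibers, and $S^o$ is a $P^o$-torsor.
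\end{thm}

\begin{proof}
We already know that $\CP^o$ is open in $\CM_\Dol$ and that $\CS^o$ is open in $\CM_\dR$. Their geometric points have the form $N=N\otimes_BB$ and $L=\Phi_L(B)$. So, by Theorem \ref{stacks}, the first assertion follows if the Higgs bundle $B=\bigoplus_{i=0}^{r-1}\omega_{C'}^{-i}$, which has degree $d^o$, is stable (cf.\ \cite{CL}).

Let $Q$ be a locally free Higgs quotient of $B$ of rank $s$, with $0<s<r$. Its generic fiber has dimension $s$ and is generated under $\lambda$ by the image of $1$, so it is spanned by the images of $1,\lambda,\dots,\lambda^{s-1}$. Hence $\bigoplus_{i=0}^{s-1}\omega_{C'}^{-i}\to Q$ is injective, and the slopes satisfy
\[
\mu(Q)\ge(s-1)(1-g)>(r-1)(1-g)=\mu(B).
\]
Thus $B$ is stable.

An open substack of a gerbe is the preimage of an open subscheme of its base. This defines $P^o$ and $S^o$. A $\BG_m$-gerbe is a good and tame moduli space morphism \cite[Definitions 4.1 and 7.1]{Al}, because $\BG_m$ is linearly reductive and a gerbe is bijective on isomorphism classes of geometric points.

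As bases of $\BG_m$-gerbes, $P^o$ and $S^o$ represent the \'etale sheaves of isomorphism classes of $\CP^o$ and $\CS^o$. So $P^o$ is a group scheme, and $S^o$ is a $P^o$-torsor by Theorem \ref{torsor}. Both are smooth over $A$, because their smooth covers $\CP^o$ and $\CS^o$ are, being the fibers of $\CH^o$ at $t=0$ and $t=1$. Finally, the line bundles of multidegree zero on a proper curve form the identity component of its Picard scheme \cite[\S9.2, Corollary 13]{BLR}.
\end{proof}

\begin{thm}\label{schemes}
The group scheme $P^o$ acts on $M^{ss}_\Dol(d)$, and there are canonical isomorphisms of schemes over $S^o$ and over $A$, respectively:
\[
S^o\times_AM^{ss}_\Dol(d)\cong S^o\times_AM^{ss}_\dR(pd),
\qquad
S^o\times^{P^o}M^{ss}_\Dol(d)\cong M^{ss}_\dR(pd).
\]
The same holds for the stable loci.
\end{thm}

\begin{proof}
Let $U$ be a smooth $A$-scheme. As $U\to A$ is flat, Theorem \ref{git} shows that $U\times_A\CM^{ss}\to U\times_AM^{ss}$ is initial among morphisms to schemes. So, by Theorem \ref{stacks}, each $L\in\CS^o(U)$ induces an isomorphism of $U$-schemes
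\[
\phi_L:U\times_AM^{ss}_\Dol(d)\xrightarrow{\ \sim\ }U\times_AM^{ss}_\dR(pd),
\]
which matches the stable loci. By the uniqueness in the universal property, $\phi_L$ depends only on the isomorphism class of $L$, and it commutes with pullback along morphisms of smooth $A$-schemes. \'Etale descent then defines $\phi_s$ for every $s\in S^o(U)$. The same construction makes $P^o(U)$ act on $U\times_AM^{ss}_\Dol(d)$, and (\ref{balanced}) gives $\phi_{sn}=\phi_s\circ n$ for $n\in P^o(U)$.

The schemes $P^o$ and $S^o$ and their products over $A$ are smooth over $A$, so all this applies to their tautological points. We obtain the action of $P^o$, the first isomorphism, and a morphism $S^o\times_AM^{ss}_\Dol(d)\to M^{ss}_\dR(pd)$ that is invariant under the antidiagonal action. This morphism factors through the quotient sheaf $S^o\times^{P^o}M^{ss}_\Dol(d)$. Over an \'etale cover of $A$ on which $S^o$ has a section $s$, the induced map is $\phi_s$. Hence it is an isomorphism.
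\end{proof}

This completes the proof of (\ref{main}).

\begin{rmk}
The statement over finite fields in \cite[Corollary 4.16]{dCGZ} follows as it does there. If $C$ is defined over $\BF_q$, then so are our stacks and the functor $\Phi$. For $a\in A(\BF_q)$, the torsor $S^o_a$ has a rational point by Lang's theorem. This point lifts to an object $L$ of the gerbe $\CS^o_a$, since $\mathrm{Br}(\BF_q)=0$. Then $\Phi_L$ is an $\BF_q$-isomorphism between the fibers of $\CM_\Dol$ and $\CM_\dR$ over $a$, and it respects semistability.
\end{rmk}

\section{Isomorphic Direct Images}

In this section, $h_\Dol$ and $h_\dR$ denote the morphisms to $A$ from the schemes $M_\Dol=M^{ss}_\Dol(d)$ and $M_\dR=M^{ss}_\dR(pd)$. Fix a prime $\ell\ne p$. We use $\ell$-adic sheaves on algebraic spaces of finite type over $k$ \cite{LO}, smooth base change, and two further standard facts.

\begin{enumerate}
\item[(a)] If $q$ is smooth of relative dimension $n$, then $q^*[n]$ is perverse t-exact and preserves intersection complexes. If in addition the geometric fibers of $q$ are nonempty and connected, then $q^*[n]$ is fully faithful on perverse sheaves \cite[4.2.4--4.2.6]{BBD}. These assertions are \'etale local on the target.
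\item[(b)] For the projection $\rho:A\times\BA^1\to A$, the unit $\mathrm{id}\to R\rho_*\rho^*$ is an isomorphism \cite[XV, Corollaire 2.2]{SGA4}.
\end{enumerate}

\begin{thm}\label{direct}
Let $K$ stand for either the constant sheaf $\oql$ or the intersection complex $\IC$. There is a canonical isomorphism in $D^b_c(A,\oql)$:
\[
Rh_{\Dol,*}K\cong Rh_{\dR,*}K .
\]
It induces canonical isomorphisms between the perverse cohomology sheaves of the two sides, an isomorphism $I\!H^*(M_\Dol,\oql)\cong I\!H^*(M_\dR,\oql)$, and a ring isomorphism $H^*(M_\Dol,\oql)\cong H^*(M_\dR,\oql)$.
\end{thm}

\begin{proof}
Let $q:H^o\to A\times\BA^1$ be the \'etale sheaf of isomorphism classes of $\CH^o$. By Theorem \ref{torsor}, it is an \'etale locally trivial $P^o$-torsor. It restricts to $P^o$ at $t=0$ and to $S^o$ at $t=1$. Form the twist
\[
h:X=H^o\times^{P^o}M_\Dol\longrightarrow A\times\BA^1 .
\]
\'Etale locally on $A\times\BA^1$, the sheaves $H^o$ and $X$ are isomorphic to the schemes $P^o\times\BA^1$ and $M_\Dol\times\BA^1$. In particular, they are separated algebraic spaces of finite type. We have $X|_{t=0}=M_\Dol$, and $X|_{t=1}=M_\dR$ by Theorem \ref{schemes}.

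Let $K_X$ be $\oql$ or $\IC_X[-1]$, according to the case, and put
\[
\CK=Rh_*K_X,\qquad \CK_0=Rh_{\Dol,*}K,\qquad \CK_1=Rh_{\dR,*}K .
\]
In each local trivialization, $K_X$ is the pullback of $K$ from $M_\Dol$. Hence $K_X$ restricts to $K$ on the fibers at $t=0,1$. Let $i_t:A\to A\times\BA^1$ be the section at $t$. The base change maps $i_t^*\CK\to\CK_t$ are isomorphisms for $t=0,1$: this may be checked in a local trivialization, where it follows from smooth base change.

The torsor $H^o$ becomes trivial after pullback along $q$, so smooth base change also gives $q^*\CK\cong q^*\rho^*\CK_0$. The geometric fibers of $q$ are connected by Theorem \ref{variety}. By (a), we conclude that $\pcs^j(\CK)\cong\pcs^j(\rho^*\CK_0)$ for all $j$. Since $\rho^*[1]$ is t-exact, each $\pcs^j(\CK)$ is the pullback of a complex on $A$.

By (b), the counit $\rho^*R\rho_*\to\mathrm{id}$ is an isomorphism on pullbacks from $A$. Induction along the perverse truncation triangles shows that it is an isomorphism on $\CK$. Restricting it to $t=0$ and $t=1$, we obtain
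\[
\CK_0\xleftarrow{\ \sim\ }R\rho_*\CK\xrightarrow{\ \sim\ }\CK_1 .
\]
No choice enters the definition of these arrows. For $K=\oql$, they induce on cohomology the restriction maps from $H^*(X,\oql)$ to $H^*(M_\Dol,\oql)$ and $H^*(M_\dR,\oql)$, which are ring homomorphisms.
\end{proof}

\end{document}
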